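\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Second moments of four unitaries]{The second moments of four unitaries are those of commuting unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix of second moments of four unitaries in an arbitrary tracial $C^*$-algebra is shown to be that of four commuting unitaries. This settles the case $n=4$ of a question of Dykema and Juschenko. These moment matrices are characterized by the positivity of an explicit $5\times5$ matrix with two free entries. Every factorizable Schur channel on $4\times 4$ matrices is found to be a mixture of unitary conjugations. One step of the proof uses the change of generators that leads from four involutions with a scalar sum to the Bannai--Ito algebra.
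\end{abstract}
\maketitle

\section{Introduction}
This paper has three aims. The first is to prove that the numbers $\tau(U_j^*U_k)$ attached to four unitaries and a tracial state can always be reproduced by commuting unitaries. The second is to describe exactly which matrices arise in this way. The third is to determine the factorizable Schur channels in dimension four.

Some background on the problem, and on an algebraic device used in one step of the proof, comes first.

\subsection{Matrices of unitary moments and Schur channels}
Let $\Theta_n$ be the set of $n\times n$ correlation matrices, that is, of complex positive semidefinite matrices with unit diagonal. Following Dykema and Juschenko \cite{DJ}, let $\mathcal G_n$ consist of the matrices
\begin{align}\label{moments}
X_{jk}=\tau(U_j^*U_k),\qquad 0\le j,k\le n-1,
\end{align}
where the $U_j$ are unitaries in a unital $C^*$-algebra with a tracial state $\tau$. Let $\mathcal F_n$ be the closure of the subset obtained from matrix algebras, and let $\mathcal C_n$ be the subset obtained from commuting unitaries. Equivalently, $\mathcal C_n$ is the convex hull of the matrices
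\begin{align*}
\Gamma(z)=(\bar z_jz_k)_{j,k},\qquad z\in\T^n,
\end{align*}
where $\T$ is the unit circle. These sets are compact and convex, and
\begin{align*}
\mathcal C_n\subseteq\mathcal F_n\subseteq\mathcal G_n\subseteq\Theta_n .
\end{align*}

By a theorem of Kirchberg \cite{Ki}, Connes' embedding problem asks whether $\mathcal F_n=\mathcal G_n$ for all $n$. This equality therefore fails for large $n$ \cite{MIP}. The same sets govern the Schur channels $\Phi_X(A)=(X_{jk}A_{jk})_{j,k}$, $X\in\Theta_n$. A channel on $M_n(\C)$ is \emph{factorizable} if it has the form $A\mapsto(\mathrm{id}\otimes\tau)(U^*(A\otimes1)U)$, where $U$ is a unitary in $M_n(\C)\otimes N$ and $(N,\tau)$ is a tracial von Neumann algebra. Haagerup and Musat \cite{HM} proved that $\Phi_X$ is factorizable if and only if $X\in\mathcal G_n$. Musat and R\o rdam \cite{MR} showed that for $n\ge 11$ there are factorizable Schur channels for which $N$ cannot be finite-dimensional.

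For small $n$, the following facts are proved in \cite{DJ}. One has
\begin{align}\label{three}
\mathcal C_3=\Theta_3,
\end{align}
whereas $\mathcal G_4\ne\Theta_4$ and $\mathcal C_6\neq\mathcal F_6$. An element of $\mathcal G_4$ belongs to $\mathcal C_4$ if it is real or has rank at most two. Whether $\mathcal F_n=\mathcal C_n$ for $n=4$ or $n=5$ is left open in \cite[Remark 2.12]{DJ}. Our main result is
\begin{align}\label{main}
\mathcal C_4=\mathcal F_4=\mathcal G_4 .
\end{align}
To our knowledge, neither equality was known.

In optimization, $\mathcal C_n$ is called the complex cut polytope. Jarre, Lieder, Liu and Lu \cite{JLLL} proposed an outer approximation of $\mathcal C_4$ by a small moment matrix. It was studied further by Sinjorgo, Sotirov and Anjos \cite{SSA}, and its exactness has been conjectured on numerical evidence. The matrix \eqref{five} below is of this kind, and the idea of using it for commuting variables belongs to these authors. We prove that it describes $\mathcal C_4$ exactly and that it stays positive for non-commuting unitaries. We know of no earlier proof of exactness, although we have not traced the later history of that conjecture.

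\subsection{Four involutions and the Bannai--Ito algebra}
Throughout, the indices $j,k,l,m$ run over $\{0,1,2,3\}$ and $(a,b,c)$ is a permutation of $(1,2,3)$. Let $T_0,\dots,T_3$ satisfy
\begin{align}\label{daha}
T_j^2=\alpha_j^2,\qquad T_0+T_1+T_2+T_3=-\kappa/2,
\end{align}
with scalars $\alpha_j$ and $\kappa$. Put $K_a=2T_0+2T_a+\kappa/2$, so that
\begin{align}\label{change}
4T_0=K_1+K_2+K_3-\kappa/2,\qquad 4T_a=K_a-K_b-K_c-\kappa/2 .
\end{align}
Expanding $T_0^2+T_c^2-T_a^2-T_b^2$ gives
\begin{align}\label{BI}
\{K_a,K_b\}=\kappa K_c+4(\alpha_0^2+\alpha_c^2-\alpha_a^2-\alpha_b^2),
\end{align}
where $\{A,B\}=AB+BA$. For $\kappa=1$, this is the isomorphism found by Genest, Vinet and Zhedanov \cite{GVZ} between the degenerate double affine Hecke algebra of type $(C_1^\vee,C_1)$ and the Bannai--Ito algebra.

We use this passage from four generators to three in one step, with $\kappa=0$. A similar substitution in the arguments of four phases turns a Hermitian form on $\T^4$ into a real quadratic form on a product of three circles, which yields a second positivity condition on $X$. Applied to four linearly dependent unitaries, the passage itself supplies the central elements that help prove the two conditions sufficient.

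\subsection{Outline}
In Section 2, every non-negative Hermitian form on $\T^4$ is written as a sum of squares of two kinds. In Section 3, both kinds are shown to remain non-negative on $\mathcal G_4$. This gives \eqref{main}, the description of Schur channels and a sharp trace inequality. Section 4 lists what remains open.

\section{Four phases vs.\ three circles}
This section concerns commuting variables. The set $\mathcal C_4$ is identified with the image of a set of real $6\times6$ matrices, and the linear inequalities that hold on it are determined. Inner products are linear in the second argument.

We first record the consequence of \eqref{BI} that will be needed.

\begin{prop}\label{p:relation}
Let $W_0=1,W_1,W_2,W_3$ be unitaries on a Hilbert space such that $\sum_j\alpha_jW_j=0$, with all $\alpha_j\ne0$. Then the kernel of $[W_1,W_2]$ is invariant under all the $W_j$ and $W_j^*$, and the $W_j$ commute on it.
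\end{prop}

\begin{proof}
After dividing the relation by $\alpha_0$ and multiplying $W_1,W_2,W_3$ by phases, we may assume that all $\alpha_j>0$. The operators
\begin{align*}
T_j=\alpha_j\begin{pmatrix}0&W_j^*\\ W_j&0\end{pmatrix}
\end{align*}
satisfy \eqref{daha} with $\kappa=0$. By \eqref{BI}, one has $[K_a^2,K_b]=[K_a,\{K_a,K_b\}]=0$. By \eqref{change}, $K_a^2$ thus commutes with every $T_j$. Since
\begin{align*}
K_a^2=4(\alpha_0^2+\alpha_a^2)+4\alpha_0\alpha_a\diag(R_a,R_a),\qquad R_a=W_a+W_a^*,
\end{align*}
each $R_a$ commutes with all the $W_j$ and $W_j^*$.

Set $J_a=W_a-W_a^*$ and $C=[J_1,J_2]=4[W_1,W_2]$. From $J_a^2=R_a^2-4$ we get
\begin{align*}
\{J_1,C\}=[J_1^2,J_2]=0,\qquad \{J_2,C\}=[J_1,J_2^2]=0 .
\end{align*}
Hence $\ker C$ is invariant under $R_1,R_2,J_1,J_2$, and so under $W_1$, $W_2$ and their adjoints. The claim follows because $W_3$ is a linear combination of $1,W_1,W_2$.
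\end{proof}

By a \emph{form} we mean a function $p(z)=\sum_{j,k}h_{jk}\bar z_jz_k$ on $\T^4$, with $h$ Hermitian. For a Hermitian matrix $X$ with unit diagonal, put
\begin{align*}
p[X]=\sum_{j,k}h_{jk}X_{jk}.
\end{align*}
The functions $1$ and $\bar z_jz_k$, $j\neq k$, are linearly independent, so $p[X]$ depends only on the function $p$ and not on the choice of $h$. Every real affine function of $X$ is obtained in this way, and $p[\Gamma(z)]=p(z)$. In particular, $X\in\mathcal C_4$ if and only if $p[X]\ge0$ for every non-negative form $p$.

Forms do not change when $z$ is multiplied by a phase, so we normalize $z$ by $z_0z_1z_2z_3=1$. The multiplicative version of \eqref{change} is then
\begin{align}\label{w}
w_a=z_0z_a=\overline{z_bz_c},\qquad\text{so that}\qquad w_aw_b=\bar z_cz_0,\quad \bar w_aw_b=\bar z_az_b .
\end{align}
Introduce the real vector
\begin{align*}
x(z)=(\re w_1,\im w_1,\re w_2,\im w_2,\re w_3,\im w_3)^{T},
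\end{align*}
and view $6\times 6$ matrices as arrays of $2\times2$ blocks. Let $\mathcal Q$ be the cone of real positive semidefinite $6\times6$ matrices whose three diagonal blocks are scalar. For $Q\in\mathcal Q$, the function
\begin{align*}
p_Q(z)=x(z)^TQ\,x(z)
\end{align*}
is a non-negative form. Indeed, the diagonal blocks contribute a constant, and the others contribute the products in \eqref{w} and their conjugates.

Dually, let $\mathcal B$ be the affine space of real symmetric $6\times6$ matrices whose three diagonal blocks have trace one. With $\delta_1,\dots,\delta_6$ the standard basis of $\C^6$, put
\begin{align*}
\epsilon_{0a}=\epsilon_{a0}=\delta_{2a-1}+\ii\delta_{2a},\qquad \epsilon_{bc}=\epsilon_{cb}=\delta_{2a-1}-\ii\delta_{2a}.
\end{align*}
These six vectors form a basis of $\C^6$. Complementary pairs of indices give complex conjugate vectors, and $x(z)^T\epsilon_{jk}=z_jz_k$. For $Y\in\mathcal B$, define
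\begin{align}\label{pi}
\pi(Y)_{jk}=\epsilon_{lj}^*\,Y\epsilon_{lk},\qquad l\notin\{j,k\}.
\end{align}
The choice of $l$ is immaterial. For $j=k$ the right-hand side equals $1$. For $\{j,k,l,m\}=\{0,1,2,3\}$ it equals $\epsilon_{mk}^TY\epsilon_{lk}$, which is symmetric in $l$ and $m$. Thus $\pi(Y)$ is Hermitian with unit diagonal, and it depends only on the off-diagonal blocks of $Y$. Moreover,
\begin{align}\label{pivalues}
\pi\big(x(z)x(z)^T\big)=\Gamma(z),\qquad \pi(I/2)=I .
\end{align}
We shall work with the compact convex set
\begin{align*}
\mathcal S=\{Y\in\mathcal B:\ Y\ge0,\ \pi(Y)\ge0\}.
\end{align*}

Let $Y\in\mathcal S$ and $X=\pi(Y)$. Write $X_{jk}=\langle v_j,v_k\rangle$, where the unit vectors $v_j$ span a complex space $V$ of dimension $\rank X$. The vectors $e_{jk}=Y^{1/2}\epsilon_{jk}$ span a complex space $E$ of dimension $\rank Y$, and \eqref{pi} gives
\begin{align}\label{gram}
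e_{jk}=e_{kj},\qquad \langle e_{lj},e_{lk}\rangle=\langle v_j,v_k\rangle\quad (j,k\ne l).
\end{align}
The next statement is proved by building multiplication operators from \eqref{gram}, as in the flat extension method of Curto and Fialkow \cite{CF}. Their commutativity comes from Proposition \ref{p:relation}.

\begin{prop}\label{p:flat}
Let $Y\in\mathcal S$ and $X=\pi(Y)$. Suppose that $\rank X\le2$, or that $\rank X=3$ and $\rank Y\le3$. Then $X\in\mathcal C_4$.
\end{prop}

\begin{proof}
If $v_k=\lambda v_j$ for some $j\ne k$, apply \eqref{three} to the submatrix that omits the index $k$, and set $z_k=\lambda z_j$ in each term of the resulting convex combination. We may therefore assume that no two of the $v_j$ are proportional.

We claim that $\dim E=\dim V$. If $\dim V=3$, three of the $v_j$ are independent. By \eqref{gram}, so are three of the $e_{jk}$, and hence $\dim E=3$. Suppose that $\dim V=2$, and let $j,k,l,m$ be distinct. By \eqref{gram}, the vectors $e_{lj},e_{lk}$ are independent, while $e_{lj},e_{lk},e_{lm}$ are dependent. Since $Y^{1/2}$ is real, $e_{km},e_{jm},e_{jk}$ are the complex conjugates of the last three vectors, and they are dependent too. The plane spanned by $e_{01},e_{02}$ thus contains $e_{03}$, and then also $e_{12}$, $e_{13}$ and $e_{23}$. This proves the claim.

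Consider the non-zero space of relations $\sum_j\alpha_jv_j=0$. Either it contains a relation with all $\alpha_j\neq0$, or it lies in a coordinate hyperplane. In the second case we relabel the indices so that this hyperplane is $\alpha_3=0$. This is allowed because only \eqref{gram} is used from now on.

For each $l$, the assignment $v_j\mapsto e_{lj}$, $j\ne l$, is isometric. By the claim, it extends to a unitary $Z_l:V\to E$. One has $Z_lv_j=Z_jv_l$ for all $j,l$. The unitaries $W_j=Z_0^*Z_j$ of $V$ therefore satisfy
\begin{align}\label{sym}
W_0=1,\qquad W_jv_k=W_kv_j,\qquad W_jv_0=v_j .
\end{align}
If $\sum_j\alpha_jv_j=0$, then $\sum_j\alpha_jW_jv_k=W_k\sum_j\alpha_jv_j=0$ for every $k$. Hence
\begin{align}\label{transfer}
\sum_j\alpha_jW_j=0 .
\end{align}

In the first case, take a relation with all $\alpha_j\ne0$. By \eqref{sym},
\begin{align*}
W_1W_2v_0=W_1v_2=W_2v_1=W_2W_1v_0 .
\end{align*}
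By Proposition \ref{p:relation}, $v_0$ lies in an invariant subspace on which the $W_j$ commute. Since $X_{jk}=\langle W_jv_0,W_kv_0\rangle$, expanding $v_0$ in joint eigenvectors shows that $X\in\mathcal C_4$.

In the second case, take a non-zero relation. It has $\alpha_3=0$, and $\alpha_0\alpha_1\alpha_2\ne0$ because no two of the $v_j$ are proportional. By \eqref{transfer}, $W_2=-(\alpha_0+\alpha_1W_1)/\alpha_2$. The eigenvalues $\lambda$ of $W_1$ thus lie on the two distinct circles $|\lambda|=1$ and $|\alpha_0+\alpha_1\lambda|=|\alpha_2|$, so there are at most two of them. Let $P_\lambda$ be the spectral projections of $W_1$. By \eqref{sym},
\begin{align*}
\langle v_3,W_1v_3\rangle=\langle W_3v_0,W_3v_1\rangle=\langle v_0,W_1v_0\rangle .
\end{align*}
A probability measure on two points is determined by its mean, so $\|P_\lambda v_3\|^2$ and $\|P_\lambda v_0\|^2$ have a common value $\rho_\lambda$. It follows that $\langle P_\lambda v_0,v_3\rangle=\rho_\lambda t_\lambda$ with $|t_\lambda|\le1$.

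Now choose $\lambda$ with probability $\rho_\lambda$, set
\begin{align*}
z_0=1,\qquad z_1=\lambda,\qquad z_2=-(\alpha_0+\alpha_1\lambda)/\alpha_2,
\end{align*}
and let $z_3$ be a random point of $\T$ with conditional mean $t_\lambda$. Since $v_j=\sum_\lambda z_j(\lambda)P_\lambda v_0$ for $j\le2$, the expectation of $\Gamma(z)$ is $X$.
\end{proof}

The ranks will be controlled by the usual dimension count for extreme points of semidefinite programs; see \cite{Pa}.

\begin{prop}\label{p:sos}
One has $\pi(\mathcal S)=\mathcal C_4$. Every non-negative form can be written as
\begin{align}\label{sos}
p(z)=z^*Hz+p_Q(z),\qquad H\ge0,\quad Q\in\mathcal Q .
\end{align}
\end{prop}

\begin{proof}
Let $p$ be any form and let $\mu$ be the minimum of $p[\pi(Y)]$ over $\mathcal S$. By \eqref{pivalues}, both inequalities defining $\mathcal S$ are strict at $Y=I/2$. A strictly feasible semidefinite program with finite value has no duality gap, and its dual optimum is attained \cite{VB}. There are thus a Hermitian $H\ge0$ and a real symmetric $Q\ge0$ such that
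\begin{align}\label{dual}
p[\pi(Y)]-\mu=\sum_{j,k}H_{jk}\,\pi(Y)_{jk}+\tr(QY)\qquad\text{for all }Y\in\mathcal B .
\end{align}
Adding a traceless symmetric matrix to a diagonal block of $Y$ does not change $\pi(Y)$. The diagonal blocks of $Q$ are therefore scalar, that is, $Q\in\mathcal Q$. Taking $Y=x(z)x(z)^T$ gives
\begin{align}\label{shifted}
p(z)-\mu=z^*Hz+p_Q(z).
\end{align}

It suffices to prove that $\mu=\min_{\T^4}p$. Indeed, every affine function then has the same minimum on the compact convex sets $\pi(\mathcal S)$ and $\mathcal C_4$, so these coincide. If in addition $p\ge0$, then $\mu\ge0$, and the constant $\mu=\mu|z_0|^2$ can be absorbed in $z^*Hz$. The inequality $\mu\le\min_{\T^4}p$ is clear from \eqref{shifted}.

Let $Y$ be a minimizer that is an extreme point of $\mathcal S$, and let $X=\pi(Y)$. Both terms on the right of \eqref{dual} are non-negative at $Y$, so both vanish. In particular, $QY=0$.

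Suppose that $\rank X=4$. Then $\rank Y\ge3$ by \eqref{gram}, and the real symmetric matrices whose range lies in that of $Y$ form a space of dimension at least six. This space contains some $\Delta\ne0$ whose three diagonal blocks are traceless. As $X$ is positive definite, $Y\pm\eta\Delta\in\mathcal S$ for small $\eta>0$, which contradicts extremality. Hence $\rank X\le3$.

If Proposition \ref{p:flat} applies, then $X\in\mathcal C_4$ and $\mu=p[X]\ge\min_{\T^4}p$. The only other possibility is
\begin{align*}
\rank X=3,\qquad \rank Y\ge4 .
\end{align*}
In this case $\rank Q\le2$. Write $Q=M^TM$ with $M=(M_1\;M_2\;M_3)$, where the $M_a$ are real $2\times2$ matrices. Since $M_a^TM_a$ is scalar, $M_a$ acts on $\R^2=\C$ as $w\mapsto\beta_aw$ or as $w\mapsto\beta_a\bar w$. For some choice of signs,
\begin{align*}
p_Q(z)=\big|\beta_1w_1^{\pm1}+\beta_2w_2^{\pm1}+\beta_3w_3^{\pm1}\big|^2 .
\end{align*}
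After conjugating the sum if necessary, the number of negative exponents is even. By \eqref{w}, the three monomials are then $z_0z_1,z_0z_2,z_0z_3$ or $z_az_0,z_az_b,z_az_c$. They have a common factor of modulus one, so $p_Q$ is the squared modulus of a linear function of $z$. Thus \eqref{shifted} becomes
\begin{align*}
p(z)-\mu=\sum_r\Big|\sum_j\alpha_j^{(r)}z_j\Big|^2 .
\end{align*}
Since $p[X]=\mu$, we get $\sum_j\alpha^{(r)}_jv_j=0$ for every $r$. As $\rank X=3$, all the $\alpha^{(r)}$ are multiples of a single relation $\alpha$. The $v_j$ are unit vectors, so each $|\alpha_j|$ is at most the sum of the other three. These four numbers are therefore the side lengths of a closed, possibly degenerate, plane quadrilateral. In other words, $\sum_j\alpha_jz_j=0$ for some $z\in\T^4$. At this point $p(z)=\mu$.
\end{proof}

\section{Non-commuting unitaries and factorizable Schur channels}
In this section, the decomposition \eqref{sos} is evaluated on arbitrary unitaries and the main result is derived. Two applications are then given.

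The form $p_Q$ involves the six products $z_jz_k$, and for non-commuting unitaries the order of the factors matters. Five of the products can be ordered consistently under a trace. The following statement removes the sixth.

\begin{prop}\label{p:spinor}
For $Q\in\mathcal Q$, the form $p_Q$ is a finite sum of forms
\begin{align}\label{q}
q(z)=\big\|z_0z_1u_{01}+z_0z_2u_{02}+z_0z_3u_{03}+z_1z_2u_{12}+z_1z_3u_{13}\big\|^2,
\end{align}
where the vectors $u_{jk}\in\C^2$ satisfy $u_{02}\perp u_{13}$ and $u_{03}\perp u_{12}$.
\end{prop}

\begin{proof}
The cone $\mathcal Q$ is closed and contains no line, so we may assume that $Q$ spans an extreme ray. Having scalar diagonal blocks amounts to six linear conditions. If $\rank Q\ge4$, the real symmetric matrices with range inside that of $Q$ form a space of dimension at least ten. It contains some $\Delta$ that satisfies the six conditions and is not proportional to $Q$. Then $Q\pm\eta\Delta\in\mathcal Q$ for small $\eta>0$, a contradiction. Hence $\rank Q\le3$.

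Write $Q=M^TM$ with $M=(M_1\;M_2\;M_3)$, where the $M_a$ are real $3\times2$ matrices. The two columns of $M_a$ are orthogonal and of equal length. The vector $n_a=\frac12M_a(1,-\ii)^T\in\C^3$ therefore satisfies $n_a^Tn_a=0$, and
\begin{align*}
Mx(z)=\sum_{a=1}^3(w_an_a+\bar w_a\bar n_a).
\end{align*}
For $y\in\C^3$, let $\sigma(y)=y_1\sigma_1+y_2\sigma_2+y_3\sigma_3$, where the $\sigma_r$ are the Pauli matrices. One has $\sigma(y)^2=y^Ty$ and $\sigma(y)^*=\sigma(\bar y)$. The matrices $N_a=\sigma(n_a)$ thus have square zero. Choose a unit vector $\psi\in\C^2$ with $N_1^*\psi=0$, and put
\begin{align*}
u_{0a}=N_a\psi,\qquad u_{bc}=N_a^*\psi .
\end{align*}
Then $u_{23}=0$ and $\langle u_{bc},u_{0a}\rangle=\langle\psi,N_a^2\psi\rangle=0$. Since $Mx(z)$ is real,
\begin{align*}
p_Q(z)=\|Mx(z)\|^2=\|\sigma(Mx(z))\psi\|^2 .
\end{align*}
By \eqref{w}, this is \eqref{q}.
\end{proof}

We now come to the main result, which contains \eqref{main}.

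\begin{prop}\label{p:main}
For $X\in\Theta_4$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X\in\mathcal C_4$;
\item[(ii)] $X\in\mathcal G_4$;
\item[(iii)] there are $s,t\in\C$ such that
\begin{align}\label{five}
\begin{pmatrix}
1&X_{12}&X_{13}&X_{02}&X_{03}\\
X_{21}&1&X_{23}&X_{01}&s\\
X_{31}&X_{32}&1&t&X_{01}\\
X_{20}&X_{10}&\bar t&1&X_{23}\\
X_{30}&\bar s&X_{10}&X_{32}&1
\end{pmatrix}\ge0 .
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
That (i) implies (ii) is clear.

Assume (ii), with $X$ given by \eqref{moments}. Replacing $U_j$ by $U_0^*U_j$, we may take $U_0=1$. Consider the Gram matrix of
\begin{align*}
U_1,\quad U_2,\quad U_3,\quad U_1U_2,\quad U_1U_3
\end{align*}
for the positive semidefinite pairing $\tau(A^*B)$. The trace property gives
\begin{align*}
\tau(U_2^*U_1U_2)=\tau(U_3^*U_1U_3)=\tau(U_1)=X_{01},
\end{align*}
and the remaining entries are read off from unitarity. This Gram matrix is \eqref{five}, with $s=\tau(U_2^*U_1U_3)$ and $t=\tau(U_3^*U_1U_2)$. Hence (iii) holds.

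Assume (iii), and write \eqref{five} as the Gram matrix of unit vectors $f_{01}$, $f_{02}$, $f_{03}$, $f_{12}$, $f_{13}$. With the convention $f_{kj}=f_{jk}$, one has $\langle f_{lj},f_{lk}\rangle=X_{jk}$ whenever both vectors are defined. Let $q$ be as in \eqref{q}, and set $u_{kj}=u_{jk}$ and $u_{23}=0$. When \eqref{q} is expanded, the terms coming from disjoint pairs of indices vanish by orthogonality. This gives the first equality in
\begin{align*}
q[X]=\sum_{j<k}\|u_{jk}\|^2+\sum_{j,k,l\text{ distinct}}\langle u_{lj},u_{lk}\rangle X_{jk}
=\Big\|\sum_{\substack{j<k\\ (j,k)\ne(2,3)}}u_{jk}\otimes f_{jk}\Big\|^2,
\end{align*}
and the second holds for the same reason. By Proposition \ref{p:spinor}, it follows that $p_Q[X]\ge0$ for all $Q\in\mathcal Q$. Also, $\sum_{j,k}H_{jk}X_{jk}=\tr(H^TX)\ge0$ for $H\ge0$. By Proposition \ref{p:sos}, $p[X]\ge0$ for every non-negative form $p$, which is (i).
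\end{proof}

\begin{prop}\label{p:channel}
A Schur channel $\Phi_X$ on $M_4(\C)$ is factorizable if and only if it is a convex combination of unitary conjugations. In that case at most thirteen unitaries are needed, and they can be taken diagonal.
\end{prop}

\begin{proof}
If $\Phi_X$ is factorizable, then $X\in\mathcal G_4$ by the theorem of Haagerup and Musat recalled in Section 1. By Proposition \ref{p:main}, $X\in\mathcal C_4$. This set lies in a real affine space of dimension twelve, so by Carath\'eodory's theorem $X$ is a convex combination of at most thirteen matrices $\Gamma(z)$. Each of them gives $\Phi_{\Gamma(z)}(A)=D^*AD$ with $D=\diag(z)$. Conversely, a convex combination of $r$ unitary conjugations is factorizable with $N=\C^r$, the trace being given by the weights.
\end{proof}

We close with a sharp inequality. Reading $a+1$ cyclically in $\{1,2,3\}$ and using \eqref{w}, one finds
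\begin{align*}
\sum_{a=1}^3(\im w_a+\re w_{a+1})^2=3-\im\sum_{a=1}^3(\bar z_0z_a+\bar z_az_{a+1}).
\end{align*}
By Proposition \ref{p:main}, any three unitaries and any tracial state therefore satisfy
\begin{align}\label{ineq}
\im\tau\big(U_1+U_2+U_3+U_1^*U_2+U_2^*U_3+U_3^*U_1\big)\le3 .
\end{align}
For commuting variables, compare the inequalities in \cite{SSA}.

Let $S$ be the real antisymmetric matrix with $S_{0a}=S_{a,a+1}=1$, and let $X_r=I+\ii rS$ for $r\ge0$. Since $S^2=-3I$, one has $X_r\in\Theta_4$ exactly when $r\le1/\sqrt3$. By \eqref{ineq}, $X_r\in\mathcal G_4$ requires $r\le1/2$. On the other hand, $X_{1/2}$ is the average of $\Gamma(z)$ over the four points
\begin{align*}
(1,\ii,\ii,\ii),\qquad(1,\ii,-1,1),\qquad(1,1,\ii,-1),\qquad(1,-1,1,\ii).
\end{align*}
Hence \eqref{ineq} is sharp, and $X_r\in\mathcal G_4$ exactly when $r\le1/2$. The positive definite matrix $X_{1/2}$ is thus an explicit boundary point of $\mathcal F_4$ in $\Theta_4$, of the kind sought in \cite[Section 4]{DJ}.

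\section{Conclusion}
Second moments cannot distinguish four arbitrary unitaries under a trace from four commuting ones. This was obtained by trading four variables for three, as in the passage from the degenerate double affine Hecke algebra to the Bannai--Ito algebra. The same argument gave the membership test \eqref{five} and identified the factorizable Schur channels on $M_4(\C)$.

Two questions are left open. First, the case $n=5$ of the question of Dykema and Juschenko is not settled here, since the substitution \eqref{w} is particular to four variables. In view of \cite{DJ}, the least $n$ with $\mathcal C_n\ne\mathcal G_n$ is now known to be $5$ or $6$. Second, one would like to know the least dimension in which a factorizable Schur channel requires an infinite-dimensional algebra $N$. It is at least $5$ by Proposition \ref{p:channel}, and at most $11$ by \cite{MR}.

\end{document}
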